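\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\onev}{\mathbf{1}}
\newcommand{\zerov}{\mathbf{0}}
\newcommand{\vB}{\boldsymbol{B}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\vc}{\boldsymbol{c}}
\newcommand{\vd}{\boldsymbol{d}}
\newcommand{\vf}{\boldsymbol{f}}
\newcommand{\vg}{\boldsymbol{g}}
\newcommand{\vh}{\boldsymbol{h}}
\newcommand{\vq}{\boldsymbol{q}}
\newcommand{\vr}{\boldsymbol{r}}
\newcommand{\vt}{\boldsymbol{t}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\vx}{\boldsymbol{x}}
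\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vphi}{\boldsymbol{\phi}}
\newcommand{\vtau}{\boldsymbol{\tau}}
\newcommand{\bh}{\bar{\boldsymbol{h}}}
\newcommand{\bt}{\bar{\boldsymbol{t}}}
\newcommand{\Err}{\mathrm{Err}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\obj}{obj}

\begin{document}

\title{Potential Raising for Simpler Minimum Cost Flow\\ in Unit-Capacity Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Axiotis, M\k{a}dry and Vladu that minimum cost flow with unit capacities can be solved in $m^{4/3+o(1)}\log W$ time, where $W$ bounds the absolute values of the integer costs. Apart from textbook facts about augmenting paths, the proof uses one result: the solver for undirected $\ell_2$-$\ell_p$ flows (Kyng-Peng-Sachdeva-Wang, 2019), on which the original proof also rests.

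The algorithm is a cost scaling method. Within a scale, it raises the potential of a sink by about $m^{2/3}$ in $m^{1/3+o(1)}$ regularized electrical steps. The linearization error of a step is never corrected. Each arc charges its error either to its own cost or to the demands of its endpoints, and the total charge is bounded by a telescoping sum. The resulting reduction to the solver needs no barrier weights, centering steps, preconditioning or dynamic data structures.
\end{abstract}

\section{Introduction}

In the \emph{minimum cost flow problem} one is given a directed graph with arc costs and vertex demands, and must meet the demands as cheaply as the capacities allow. The unit-capacity case already includes weighted bipartite matching and shortest paths with negative weights. Classical scaling algorithms solve it in $m^{3/2+o(1)}\log W$ time and have short proofs~\cite{GT89,GHKT17}. The known improvements to this exponent on sparse graphs are much harder to verify, since they need either a carefully reweighted interior point method or a hierarchy of dynamic graph data structures.

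\subsection{Our Contributions}

We reprove the $m^{4/3+o(1)}\log W$ bound of Axiotis, M\k{a}dry and Vladu~\cite{AMV20} in full (Theorem~\ref{thm:main}). The contribution is the proof, which is a four-page reduction to the solver of Kyng, Peng, Sachdeva and Wang~\cite{KPSW19}. That solver is a substantial result, and we cite it as \cite{AMV20} does. It handles a static, undirected problem with no capacities, and we use it unmodified.

The algorithm halves the duality gap $O(\log(mW))$ times. Each halving starts afresh. It sets the flow on every arc to a fixed function $\psi$ of the reduced cost, and attaches a source and a sink to the vertices that this leaves out of balance. It then raises the potential of the sink while keeping every arc on the graph of $\psi$. Let $\kappa\approx m^{1/3}$. Up to $m^{o(1)}$ factors, three observations make up the analysis.
\begin{enumerate}
\item Once the potential of the sink is $P$, only $O(m/P)$ units remain to be routed. So we can stop at $P\approx\kappa^2$ and leave $O(m^{1/3})$ units to augmenting paths.
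\item A step can raise this potential by $\kappa$. By the maximum principle no reduced cost then changes by more than $\kappa$, and because of the $\ell_p$ term no flow changes by more than $1/\kappa$. The product of these bounds is $1$, which is what it takes for $\psi$ to be nearly linear along the step.
\item An arc can return to the graph of $\psi$ by altering either its cost or its flow. We price a unit of flow at $\kappa^2$ units of cost. The cheaper choice then comes to $\kappa$ times the energy that the arc dissipates in the step. By the first observation the total energy is $m/\kappa$, so the total price is $m$, which is the order of the duality gap.
\end{enumerate}

The third observation is the source of the simplification. The altered costs are discarded at the end of each halving, so they never have to shrink along with the gap. We therefore need no barrier weights, and hence no weight balancing \cite[Section 4.3]{AMV20}. The linearization error is paid for directly, so we need no centering steps and no extension of the solver to barrier objectives \cite[Section 6 and Appendix D]{AMV20}. Finally, every step is driven by one source and one sink, so a maximum principle replaces the star preconditioner and its conductance analysis \cite[Appendix B]{AMV20}.

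\subsection{Previous Work}

M\k{a}dry~\cite{Mad13,Mad16} broke the exponent $3/2$ for unit-capacity maximum flow, and Cohen, M\k{a}dry, Sankowski and Vladu~\cite{CMSV17} extended his exponent $10/7$ to minimum cost flow. Liu and Sidford~\cite{LS19,LS20} brought in the solver of~\cite{KPSW19} and reached $4/3$ for maximum flow, as did Kathuria (see~\cite{KLS20}). The closest work to ours is~\cite{AMV20}, which reached $4/3$ with costs.

We borrow several ideas from these papers. The $\ell_p$-regularized step, and the bound on congestion as a product of a flow bound and a voltage bound, come from \cite{LS19,LS20,AMV20}. Bounding each voltage by the source-to-sink voltage is used in \cite{Mad16,LS19}. Letting the demand drift and repairing it at the end is from \cite{CMSV17,AMV20}. Interior point methods that perturb costs appear in \cite{Mad13,BKM16}. The first observation above is an analogue of the bound on the remaining flow in \cite{ET75,GT89}, and our rounding is that of Cohen~\cite{Coh95}. To our knowledge, the rule in the third observation and the analysis built on it are new.

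Faster algorithms are now known. Chen et al.~\cite{CKL22} solve minimum cost flow with polynomially bounded costs and capacities in $m^{1+o(1)}$ time. Their result has been simplified by van den Brand et al.~\cite{BCK24}, who maintain a tree cut sparsifier under updates, and by Kyng, Meierhans, Probst Gutenberg and Sulser~\cite{KMPS26}, who open up a dynamic distance oracle. Li and Wice~\cite{LW26} give a short derivation of the bound for maximum flow, without costs, from the dynamic min-ratio cut data structure of~\cite{BCK24}. Like us, they let potential differences determine the flow. In all of these works the main difficulty lies in a dynamic data structure. Our proof uses none of them.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:frame} sets up the scaling loop. Section~\ref{sec:halve} shows how to halve the duality gap and is the core of the paper. Section~\ref{sec:repair} repairs the demand and proves the main theorem. Two short appendices treat the initialization and the accuracy of the solver.

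\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic Notation}

\paragraph{Vectors.} Vectors are bold, and scalar functions act on them coordinate by coordinate.

\paragraph{Graphs.} The input graph $G=(V,E)$ has $n$ vertices and $m$ arcs. It may have parallel arcs, but has no isolated vertices. The incidence matrix $\vB$ is given by $(\vB\vy)_{(u,v)}=y_v-y_u$, so $(\vB^\top\vx)_v$ is the net inflow of $\vx$ at $v$. An \emph{$a$-$z$ flow} is a real vector $\vx$ on the arcs, with entries of either sign, whose net inflow is zero at every vertex other than $a$ and $z$. Its value $\val(\vx)$ is the net inflow at $z$. For any such flow and any vertex potentials $\vphi$,
\begin{equation}\label{eq:work}
\langle\vx,\vB\vphi\rangle=(\phi_z-\phi_a)\val(\vx)\,.
\end{equation}

\paragraph{Running times.} As in \cite{KPSW19,AMV20}, we count arithmetic operations. We assume that $m$ exceeds a large enough constant, since smaller instances can be solved by brute force.

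\subsection{Minimum Cost Flow}

We are given costs $\vc\in\bbZ^E$ with $\|\vc\|_\infty\le W$, where $W\ge2$, and a demand $\vd\in\bbZ^V$ whose entries sum to zero. A flow $\vf\in[0,1]^E$ is \emph{feasible} if $\vB^\top\vf=\vd$, and \emph{optimal} if it also minimizes $\langle\vc,\vf\rangle$. The \emph{imbalance} of an arbitrary $\vf$ is $\|\vB^\top\vf-\vd\|_1$. We use two textbook facts, which hold for real costs as well.

\begin{fact}[{\cite[Chapter 9]{AMO93}}]\label{fact:ssp}
\begin{enumerate}
\item A feasible flow is optimal if and only if its residual graph has no cycle of negative cost.
\item Suppose that a feasible flow exists. Let $\vf\in\{0,1\}^E$ have imbalance $D$, and let $\vy$ be such that $f_e=1$ whenever $(\vB\vy)_e>c_e$ and $f_e=0$ whenever $(\vB\vy)_e<c_e$. Then successive shortest paths turn $\vf$ into an optimal integral flow with $D/2$ runs of Dijkstra's algorithm.
\end{enumerate}
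\end{fact}

\section{Minimum Cost Flow by Gap Halving}
\label{sec:frame}

\subsection{Optimality and Duality Gap}

For symmetry we represent $\vf\in[0,1]^E$ by the \emph{centered flow} $\vg=2\vf-\onev\in[-1,1]^E$. Potentials $\vy$ define the \emph{tensions} $\vt=\vB\vy-\vc$, which are the negated reduced costs. Complementary slackness asks that $g_e$ be the sign of $t_e$ whenever $t_e\ne0$, and we measure its failure as follows.

\begin{definition}[Duality gap]
For $\vg\in[-1,1]^E$ and $\vt\in\bbR^E$, let $\gap(\vg,\vt)=\sum_{e}\left(|t_e|-g_et_e\right)$.
\end{definition}

Every term of this sum is nonnegative. For centered flows $\vg,\vh$ and any $\vt,\vt'$ we have
\begin{equation}\label{eq:gap}
\langle\vg-\vh,\vt\rangle\le\gap(\vh,\vt)
\qquad\text{and}\qquad
\gap(\vh,\vt')\le\gap(\vh,\vt)+2\|\vt-\vt'\|_1\,.
\end{equation}

We smooth the sign function into the increasing bijection $\psi:\bbR\to(-1,1)$ given by
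\[
\psi(t)=\frac{t}{1+|t|}\,,\qquad \psi^{-1}(h)=\frac{h}{1-|h|}\,.
\]
If $h=\psi(t)$ and $\sigma=1+|t|$, then $1-|h|=1/\sigma$ and $\psi'(t)=1/\sigma^2$. Moreover $|t|-ht=|t|/\sigma<1$, so
\begin{equation}\label{eq:curve}
\gap(\psi(\vt),\vt)\ \text{is at most the number of arcs.}
\end{equation}

\subsection{Initialization}

The following reduction is standard, and we prove it in Appendix~\ref{app:init}.

\begin{lemma}[Initialization]\label{lem:init}
In $O(m)$ time we can either certify infeasibility, or build an instance with $O(m)$ arcs and integer costs of magnitude $O(mW)$ that is connected, has no loops, and comes with a feasible flow. From an optimal integral flow for this instance, we get in $O(m)$ time either an optimal flow for the original instance or a cut showing that it is infeasible.
\end{lemma}

From now on $G$, $n$, $m$ and $W$ refer to the new instance.

\subsection{The Scaling Loop}

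Figure~\ref{fig:main} shows the algorithm. The procedure \textsc{Halve} of Section~\ref{sec:halve} takes a centered flow and tensions with gap at most $6m$. It reduces the gap to $3m$, and changes the demand that is routed by $O(m^{1/3})$. The procedure \textsc{Repair} of Section~\ref{sec:repair} restores the demand at the end.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
\vspace{4pt}
$\textsc{MinCostFlow}(G,\vc,\vd)$
\begin{enumerate}
\item Let $\vf$ be the feasible flow from Lemma~\ref{lem:init}. Set $\vg\leftarrow2\vf-\onev$, $\vy\leftarrow\zerov$, $\mu\leftarrow W$.
\item While $6m\mu>1/n$:
\item \quad $(\vg,\vy')\leftarrow\textsc{Halve}\big(\vg,(\vB\vy-\vc)/\mu\big)$; \ $\vy\leftarrow\vy+\mu\vy'$; \ $\mu\leftarrow\mu/2$.
\item Return $\textsc{Repair}\big((\vg+\onev)/2,\vy\big)$.
\end{enumerate}
\vspace{2pt}
\end{minipage}}
\caption{Minimum cost flow by gap halving}
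\label{fig:main}
\end{figure}

\section{Halving the Duality Gap}
\label{sec:halve}

Throughout this section we fix $\vg\in[-1,1]^E$ and $\vt^0\in\bbR^E$ with $\gap(\vg,\vt^0)\le6m$.

\subsection{The Network and the Choice of Parameters}
\label{sec:network}

The flow $\psi(\vt^0)$ has gap at most $m$, but it routes the wrong demand. Let $\vb=\vB^\top(\vg-\psi(\vt^0))$ be the discrepancy, and note that $|b_v|<2\deg v$. If $\vb=\zerov$, then \textsc{Halve} simply returns $\psi(\vt^0)$ and zero potentials.

Otherwise we form a network $H$ by adding a source $a$ and a sink $z$ to $G$. Each vertex $v$ with $b_v<0$ gets $2\deg v$ parallel arcs $(a,v)$, and each vertex with $b_v>0$ gets $2\deg v$ parallel arcs $(v,z)$. We extend $\vg$ and $\vt^0$ to these \emph{terminal arcs} by setting, for each terminal arc $e$ at $v$,
\[
g_e=1\,,\qquad t^0_e=\psi^{-1}\left(1-\frac{|b_v|}{2\deg v}\right)>0\,.
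\]
The network $H$ is connected and has at most $5m$ arcs. The terminal arcs add nothing to $\gap(\vg,\vt^0)$, and $\vg-\psi(\vt^0)$ is now an $a$-$z$ flow of value $\|\vb\|_1/2\le2m$. For the rest of the section $\vB$ and $\gap$ refer to $H$, unless they carry the subscript $G$.

Let $\kappa$ be the power of two in $[m^{1/3},2m^{1/3})$, and set
\[
p=2\left\lceil\sqrt{\log m}\right\rceil,\qquad
K=\left\lceil\kappa^{1/(p-2)}\right\rceil,\qquad
L=\log_2(\kappa^2)\,,\qquad
T=900K\kappa L\,.
\]
Then $p$ is even, $K\le\kappa\le K^{p-2}$, $K=m^{o(1)}$ and $LT=m^{1/3+o(1)}$.

\subsection{The Regularized Step}

Given resistances $\vr\in[1,m^2]^{E(H)}$ and a voltage $0<\Lambda\le\kappa$, consider minimizing
\begin{equation}\label{eq:obj}
\Phi(\vx)=\sum_e\left(\frac{r_ex_e^2}{2}+\frac{(\kappa x_e)^p}{p\kappa}\right)-\Lambda\val(\vx)
\end{equation}
over all $a$-$z$ flows. The minimizer is the current in a network whose resistors obey the nonlinear law
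\[
\tau_e(x)=r_ex+(\kappa x)^{p-1}\,.
\]

\begin{lemma}[Maximum principle]\label{lem:max}
Let $\vx^*$ minimize (\ref{eq:obj}). There are potentials $\vphi^*\in[0,\Lambda]^{V(H)}$ with $\phi^*_a=0$ and $\phi^*_z=\Lambda$ such that $\tau_e(x^*_e)=(\vB\vphi^*)_e$ for every arc $e$.
\end{lemma}
\begin{proof}
By first order optimality, $\sum_e\tau_e(x_e^*)\,x_e=\Lambda\val(\vx)$ for every $a$-$z$ flow $\vx$. Taking $\vx$ to be a cycle shows that the numbers $\tau_e(x^*_e)$ are the differences of some potentials $\vphi^*$, which we normalize by $\phi^*_a=0$. Taking $\vx$ to be a path from $a$ to $z$ gives $\phi^*_z=\Lambda$.

Since $\tau_e(x)$ has the sign of $x$, an arc whose ends have different potentials carries nonzero flow towards the higher one. If $S=\{v:\phi^*_v>\Lambda\}$ were nonempty, its net inflow would be positive, because $H$ is connected. This is impossible, as $S$ contains neither $a$ nor $z$. Symmetrically, $\vphi^*\ge\zerov$.
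\end{proof}

The solver of \cite{KPSW19} minimizes (\ref{eq:obj}) to high accuracy. Appendix~\ref{app:solver} states its guarantee and derives the following from it.

\begin{lemma}[Computing a step]\label{lem:step}
In $m^{1+o(1)}$ time we can compute an $a$-$z$ flow $\vx$ and potentials $\vphi\in[0,\Lambda]^{V(H)}$ with $\phi_a=0$ and $\phi_z=\Lambda$ such that $|\tau_e(x_e)-(\vB\vphi)_e|\le m^{-2}$ for every arc $e$.
\end{lemma}

\subsection{Absorbing the Error on One Arc}

Consider an arc with tension $t$ and flow $\psi(t)$. A step asks it to add $x$ to its flow and $\tau_e(x)$ to its tension. It cannot do both and stay on the graph of $\psi$. If its tension is small it obeys the first request, and otherwise it approximately obeys the second.

\begin{definition}[Resistance and move]\label{def:move}
For $t\in\bbR$ and $\sigma=1+|t|$, let $r(t)=\min\{\sigma,m\}^2$ and
\[
\textsc{Move}(t,x)=
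\begin{cases}
\psi^{-1}(\psi(t)+x)\,,&\text{if }\sigma\le\kappa\,,\\
t+r(t)\,x\,,&\text{if }\sigma>\kappa\,.
\end{cases}
\]
\end{definition}

The natural resistance is $1/\psi'(t)=\sigma^2$. We cap it only to keep the input of the solver polynomially bounded.

\begin{lemma}[Absorption lemma]\label{lem:absorb}
Let $r=r(t)$ and $\tau=rx+(\kappa x)^{p-1}$, and suppose that $|\tau|\le\kappa/(4K)$. Then $|x|\le1/2$, the move $t'=\textsc{Move}(t,x)$ is well defined, and
\[
|t'-t-\tau|+\kappa^2\,|\psi(t')-\psi(t)-x|\ \le\ 9K\kappa\cdot x\tau+\frac{10}{m}\,.
\]
\end{lemma}
\begin{proof}
Both terms of $\tau$ have the sign of $x$. Let $u=|\kappa x|$. Since $u^{p-1}\le|\tau|\le K^{p-2}$, we have $u\le K$, and so
\begin{equation}\label{eq:small}
rx^2\le x\tau\le\frac{K}{\kappa}\cdot\frac{\kappa}{4K}=\frac14\,.
\end{equation}
In particular $|x|\le1/2$.

We first bound $|\tau-rx|=u^{p-1}$. If $u\ge1/K$, it is at most $Ku^p=K\kappa\cdot x(\kappa x)^{p-1}$. Otherwise it is at most $K^{3-p}u^2\le K\kappa\cdot x^2$. In both cases $|\tau-rx|\le K\kappa\cdot x\tau$. It therefore suffices to show that
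\[
\eta:=|t'-t-rx|+\kappa^2\,|\psi(t')-\psi(t)-x|\ \le\ 8\kappa\cdot rx^2+\frac{10}{m}\,.
\]

\emph{Case $\sigma\le\kappa$.} Here $r=\sigma^2$, and (\ref{eq:small}) gives $|x|\le1/(2\sigma)$. So $1-|h|\ge1/(2\sigma)$ for all $h$ between $\psi(t)$ and $\psi(t)+x$, and $t'$ is well defined. On this interval the derivative $(1-|h|)^{-2}$ of $\psi^{-1}$ is $16\sigma^3$-Lipschitz, and at $\psi(t)$ it equals $r$. The second term of $\eta$ is zero, so Taylor's theorem gives $\eta\le8\sigma^3x^2\le8\kappa\cdot rx^2$.

\emph{Case $\kappa<\sigma\le m$.} Again $r=\sigma^2$, and (\ref{eq:small}) gives $|t'-t|=\sigma^2|x|\le\sigma/2$. So $\psi'$ is $(16/\sigma^3)$-Lipschitz between $t$ and $t'$, and at $t$ it equals $1/r$. The first term of $\eta$ is zero, so Taylor's theorem gives $\eta\le\kappa^2\cdot8(rx)^2/\sigma^3=8(\kappa^2/\sigma)\,rx^2\le8\kappa\cdot rx^2$.

\emph{Case $\sigma>m$.} Now $r=m^2$, and (\ref{eq:small}) gives $|t'-t|\le m/2$. So $\psi'\le4/m^2$ between $t$ and $t'$, whence $|\psi(t')-\psi(t)|\le4|x|$. As $|x|\le|\tau|/r\le\kappa/(4m^2)$, we get $\eta\le5\kappa^2|x|\le10/m$.
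\end{proof}

\subsection{Raising the Potential}

Figure~\ref{fig:halve} gives the procedure. It runs in $L$ rounds of $T$ steps, and round $\ell$ raises the potential $y_z$ from $2^\ell-1$ to $2^{\ell+1}-1$. At all times $y_a=0$ and $0\le y_v\le y_z<\kappa^2$ for every $v$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.95\textwidth}
\vspace{4pt}
$\textsc{Halve}(\vg,\vt^0)$
\begin{enumerate}
\item Build $H$ as in Section~\ref{sec:network}. Set $\vt\leftarrow\vt^0$ and $\vy\leftarrow\zerov$.
\item For $\ell=0,\dots,L-1$, repeat $T$ times:
\item \quad Compute $(\vx,\vphi)$ by Lemma~\ref{lem:step}, with $\vr=r(\vt)$ and $\Lambda=2^\ell/T$.
\item \quad Set $\vy\leftarrow\vy+\vphi$, and $t_e\leftarrow\textsc{Move}(t_e,x_e)$ for every arc $e$.
\item Return the restrictions of $\psi(\vt)$ and $\vy$ to $G$.
\end{enumerate}
\vspace{2pt}
\end{minipage}}
\caption{Halving the duality gap}
\label{fig:halve}
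\end{figure}

In every step $|\tau_e(x_e)|\le\kappa^2/T+m^{-2}\le\kappa/(4K)$. So Lemma~\ref{lem:absorb} always applies, with no invariant to maintain. Define the \emph{error} of a step that moves $\vt$ to $\vt'$ as
\[
\varepsilon=\|\vt'-\vt-\vB\vphi\|_1+\kappa^2\,\|\psi(\vt')-\psi(\vt)-\vx\|_1\,.
\]
By Lemmas~\ref{lem:step} and~\ref{lem:absorb}, an arc $e$ contributes at most
\[
9K\kappa\left(x_e(\vB\vphi)_e+m^{-2}\right)+\frac{10}{m}+m^{-2}\ \le\ 9K\kappa\cdot x_e(\vB\vphi)_e+\frac{11}{m}\,.
\]
Summing over the arcs and using (\ref{eq:work}), we obtain
\begin{equation}\label{eq:steperr}
\varepsilon\le9K\kappa\cdot\Lambda\val(\vx)+55\,.
\end{equation}

Let $\Err$ be the sum of the errors of all $LT$ steps. We compare the current tensions $\vt$ and flow $\vh=\psi(\vt)$ with the values that they would have without errors, namely
\[
\bt=\vt^0+\vB\vy\qquad\text{and}\qquad\bh=\psi(\vt^0)+(\text{the sum of the flows $\vx$ so far})\,.
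\]
By the triangle inequality, at all times
\begin{equation}\label{eq:drift}
\|\vt-\bt\|_1+\kappa^2\,\|\vh-\bh\|_1\le\Err\,.
\end{equation}
The vector $\vg-\bh$ is an $a$-$z$ flow, and we call its value $R$ the \emph{remaining flow}. Initially $R\le2m$, and each step subtracts $\val(\vx)$ from it.

\begin{lemma}[Remaining flow]\label{lem:remain}
At all times, $R\ge-\Err/\kappa^2$ and $y_zR\le11m+2\,\Err$.
\end{lemma}
\begin{proof}
The value $R$ is the sum of $1-\bar h_e$ over the arcs that enter $z$. Since $h_e\le1$, it is at least $-\|\vh-\bh\|_1\ge-\Err/\kappa^2$. For the upper bound we use (\ref{eq:work}), (\ref{eq:gap}), (\ref{eq:curve}) and $\|\vB\vy\|_\infty\le\kappa^2$:
\begin{align*}
y_zR=\langle\vg-\bh,\vB\vy\rangle
&=\langle\vg-\vh,\bt\rangle+\langle\vh-\vg,\vt^0\rangle+\langle\vh-\bh,\vB\vy\rangle\\
&\le\gap(\vh,\bt)+\gap(\vg,\vt^0)+\kappa^2\|\vh-\bh\|_1\\
&\le\big(5m+2\|\vt-\bt\|_1\big)+6m+\kappa^2\|\vh-\bh\|_1\,.
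\end{align*}
By (\ref{eq:drift}), this is at most $11m+2\,\Err$.
\end{proof}

\begin{lemma}[Total error]\label{lem:err}
We have $\Err\le m$.
\end{lemma}
\begin{proof}
Let $R_\ell$ be the remaining flow after $\ell$ rounds, when $y_z=2^\ell-1$. We have $2^\ell R_\ell\le22m+4\,\Err$. Indeed, for $\ell=0$ this follows from $R_0\le2m$, and for $\ell\ge1$ it follows from Lemma~\ref{lem:remain} and $2^\ell\le2y_z$. The same lemma gives $2^\ell R_{\ell+1}\ge-\Err$. The values of the flows in round $\ell$ telescope, so
\[
\sum_{\text{steps of round }\ell}\Lambda\val(\vx)=\frac{2^\ell}{T}\,(R_\ell-R_{\ell+1})\le\frac{22m+5\,\Err}{T}\,.
\]
Summing (\ref{eq:steperr}) over all steps now gives
\[
\Err\le\frac{9K\kappa L}{T}\,(22m+5\,\Err)+55LT=\frac{22m+5\,\Err}{100}+55LT\,.
\]
Since $55LT\le m/2$, the claim follows by rearranging.
\end{proof}

\begin{lemma}[Halving lemma]\label{lem:halve}
Given $\vg\in[-1,1]^E$ and $\vt^0\in\bbR^E$ with $\gap_G(\vg,\vt^0)\le6m$, the procedure \textsc{Halve} runs in $m^{4/3+o(1)}$ time and returns $\vg'\in[-1,1]^E$ and $\vy\in\bbR^V$ with
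\[
\gap_G(\vg',\vt^0+\vB_G\vy)\le3m
\qquad\text{and}\qquad
\|\vB_G^\top(\vg'-\vg)\|_1=O(m^{1/3})\,.
\]
\end{lemma}
\begin{proof}
There are $LT=m^{1/3+o(1)}$ steps, and each takes $m^{1+o(1)}$ time. The output $\vg'$ is the restriction of the final $\vh$ to $G$. By (\ref{eq:gap}), (\ref{eq:curve}) and (\ref{eq:drift}), its gap is at most $m+2\,\Err\le3m$.

At the end $y_z=\kappa^2-1$, so $R\le13m/(\kappa^2-1)$ by Lemmas~\ref{lem:remain} and~\ref{lem:err}. Also $\|\vh-\bh\|_1\le m/\kappa^2$. Since $\vg-\bh$ is conserved at every vertex of $V$, the net inflows of $\vg-\vh$ at these vertices have $\ell_1$ norm at most $2\|\vh-\bh\|_1$. Deleting the terminal arcs changes these inflows by a total of at most
\[
\sum_{e\text{ terminal}}(1-h_e)\le2R+\|\vh-\bh\|_1\,.
\]
Hence $\|\vB_G^\top(\vg'-\vg)\|_1\le2R+3m/\kappa^2=O(m^{1/3})$.
\end{proof}

\section{Repairing the Flow}
\label{sec:repair}

We return to the graph $G$. It remains to turn a flow with a tiny gap and a small imbalance into an optimal one.

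\subsection{Rounding and Augmenting}

\begin{lemma}[Repair]\label{lem:repair}
Let $\vf\in[0,1]^E$ have imbalance $D$, and let $\vy$ satisfy $\gap(2\vf-\onev,\vB\vy-\vc)\le1/n$. Then we can compute an optimal integral flow in $O((D+1)\,m\log m)$ time.
\end{lemma}
\begin{proof}
Let $\vt=\vB\vy-\vc$, and call an arc \emph{tight} if $|t_e|<1/n$. On each arc that is not tight, reset $f_e$ to $1$ if $t_e>0$ and to $0$ if $t_e<0$. The change in $f_e$ is the arc's term in the gap divided by $2|t_e|$. So the changes total at most $1/2$, and the imbalance grows by at most $1$.

Next we make $\vf$ integral, following \cite{Coh95}, without changing any arc that is integral already. Let $j=\lceil\log_2m\rceil$ and round every $f_e$ down to a multiple of $2^{-j}$, which adds at most $2$ to the imbalance. Then, for $i=j,\dots,1$, consider the arcs whose flow is an odd multiple of $2^{-i}$. Ignoring directions, partition them into closed and open trails, so that the ends of the open trails are distinct and are exactly the vertices of odd degree. At such a vertex $(\vB^\top\vf-\vd)_v$ is an odd multiple of $2^{-i}$. Pushing $2^{-i}$ units along an open trail therefore changes $|(\vB^\top\vf-\vd)_v|$ by $\pm2^{-i}$ at each end, and pushing the other way reverses both signs. So along every trail we can push $2^{-i}$ units in a direction that does not increase the imbalance. Afterwards all flows are multiples of $2^{-i+1}$ in $[0,1]$. In $O(m\log m)$ time we thus reach an integral $\vf$ with imbalance at most $D+3$.

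Finally, let $\hat c_e=(\vB\vy)_e$ on tight arcs and $\hat c_e=c_e$ elsewhere. The pair $(\vf,\vy)$ satisfies the hypothesis of Fact~\ref{fact:ssp}(2) for the costs $\hat{\vc}$, so $O(D+1)$ runs of Dijkstra's algorithm give an integral flow that is optimal for $\hat{\vc}$. Since $\|\hat{\vc}-\vc\|_\infty<1/n$, each simple cycle in its residual graph has cost greater than $-1$ under $\vc$. This cost is an integer, so it is nonnegative, and the flow is optimal for $\vc$.
\end{proof}

\subsection{Wrapping Up}

\begin{theorem}\label{thm:main}
There is an $m^{4/3+o(1)}\log W$-time algorithm that takes a directed graph with $m$ unit-capacity arcs, integer costs of magnitude at most $W$ and an integer demand $\vd$, and outputs either a minimum cost flow that routes $\vd$ or a certificate that $\vd$ cannot be routed.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:init} and run the algorithm of Figure~\ref{fig:main}. Initially $\gap(\vg,\vB\vy-\vc)\le2mW\le6m\mu$. The gap scales linearly with the tensions, so by Lemma~\ref{lem:halve} each iteration preserves the inequality $\gap(\vg,\vB\vy-\vc)\le6m\mu$. The loop stops after $O(\log(mW))$ iterations, each taking $m^{4/3+o(1)}$ time. At that point the gap is at most $1/n$, and the imbalance of $(\vg+\onev)/2$ has grown from zero to $O(m^{1/3}\log(mW))$. Lemma~\ref{lem:repair} then finds an optimal integral flow within the stated time, and Lemma~\ref{lem:init} converts it into the answer.
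\end{proof}

The only randomized component is the solver. The conclusion of Lemma~\ref{lem:step} can be checked in linear time, so a failed call can be repeated. As noted in \cite{LS20}, the solver can also be derandomized using \cite{CGL20}.

\appendix

\section{Initializing the Algorithm}
\label{app:init}

\begin{proof}[Proof of Lemma~\ref{lem:init}]
Saturate the loops of negative cost and set all loops aside. If $|d_v|>\deg v$ for some $v$, this vertex certifies infeasibility. Otherwise add a vertex $v_0$ with demand zero, and join it to each $v$ by $|d_v|+1$ new arcs of cost $nW$. Direct these arcs into $v$ if $d_v\ge0$, and out of $v$ otherwise. The new graph is connected and has $O(m)$ arcs, and saturating $|d_v|$ new arcs at each $v$ gives a feasible flow.

Take an optimal integral flow for the new instance. If it uses no new arc, it is optimal for the original instance. Otherwise it uses some arc that enters $v_0$. Let $S\subseteq V$ consist of the vertices that can be reached from the tails of such arcs in the residual graph of the original arcs. No used arc goes from $v_0$ into $S$, since it would close a residual cycle of cost at most $(n-1)W-2nW<0$. All original arcs that leave $S$ are saturated, and all that enter $S$ are empty. Hence the supply $-\sum_{v\in S}d_v$ exceeds the number of original arcs that leave $S$, and this cut certifies infeasibility.
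\end{proof}

\section{Solving the Regularized Objective}
\label{app:solver}

We use the following theorem, which is the case of zero demand and zero initial solution in \cite[Theorem 1.1]{KPSW19}.\footnote{There the entries may be as large as $2^{\mathrm{poly}(\log n)}$, where $n$ is the number of vertices. This covers $\mathrm{poly}(M)$, since we can add $M$ pendant edges, on which every circulation vanishes.}

\begin{theorem}[Kyng, Peng, Sachdeva and Wang]\label{thm:kpsw}
Let $p\ge2$ and let $C$ be a constant. Consider a graph with $M$ edges, and edge vectors $\vq$ and $\vw\ge\zerov$ with entries of magnitude at most $\mathrm{poly}(M)$. Let $\mathrm{OPT}$ be the minimum of
\[
\obj(\vu)=\sum_e\left(q_eu_e+w_eu_e^2+|u_e|^p\right)
\]
over all real vectors $\vu$ with $\vB^\top\vu=\zerov$. In $2^{O(p^{3/2})}M^{1+O(1/\sqrt p)}$ time one can compute, with high probability, such a vector $\vu$ with $\obj(\vu)-\mathrm{OPT}\le M^{-C}(1+|\mathrm{OPT}|)$.
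\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
If we identify $a$ with $z$, then $a$-$z$ flows become circulations. In the variable $\vu=\kappa\vx$, the function $p\kappa\,\Phi$ has the form required by Theorem~\ref{thm:kpsw}, with polynomially bounded coefficients. By Lemma~\ref{lem:max} we have $|\kappa x^*_e|^{p-1}\le\Lambda\le\kappa$ on every arc, so the optimum is polynomially bounded too. For our choice of $p$, we therefore get in $m^{1+o(1)}$ time an $a$-$z$ flow $\vx$ with $\Phi(\vx)-\Phi(\vx^*)\le m^{-20}$.

Since $\vr\ge\onev$, the function $\Phi$ is $1$-strongly convex, and so $\|\vx-\vx^*\|_\infty\le2m^{-10}$. Every $x$ between $x_e^*$ and $x_e$ then satisfies $|\kappa x|\le(1+1/p)\,\kappa^{1/(p-1)}$, whence $\tau_e'(x)\le m^2+3p\kappa^2\le2m^2$. It follows that $|\tau_e(x_e)-(\vB\vphi^*)_e|\le4m^{-8}$.

Fix a spanning tree of $H$, and let $\phi_v$ be the signed sum of the numbers $\tau_e(x_e)$ along the tree path from $a$ to $v$. Then $\|\vphi-\vphi^*\|_\infty\le20m^{-7}$. Clip $\vphi$ to $[0,\Lambda]$ and reset $\phi_z=\Lambda$. By Lemma~\ref{lem:max}, this moves no coordinate further from $\vphi^*$. Hence $|\tau_e(x_e)-(\vB\vphi)_e|\le44m^{-7}\le m^{-2}$.
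\end{proof}

\end{document}
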